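\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cas}{cas}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Exponential mixing without petite sets: generalized
Ornstein--Uhlenbeck processes and nonlinear recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the petite sets of the Foster--Lyapunov method can be replaced by Cram\'er's condition on characteristic functions. We treat generalized Ornstein--Uhlenbeck processes, and nonlinear recursions in $\R^d$ with additive, possibly degenerate noise. Cram\'er's condition, a drift condition and a fractional moment make the transfer operator quasi-compact on a weighted $L^q$ space with $q>1$. For generalized Ornstein--Uhlenbeck processes this gives exponential strong mixing, and exponential convergence in total variation from initial densities, even when every transition probability is singular. When the multiplier is discrete, Cram\'er's condition is also necessary.
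\end{abstract}

\section{Introduction}

Consider a bivariate L\'evy process $(U_t,L_t)_{t\ge0}$ with L\'evy measure $\nu_{UL}$. We write $\nu_U$ for the L\'evy measure of $U$ and suppose throughout that $\nu_U(\{-1\})=0$. The generalized Ornstein--Uhlenbeck (GOU) process driven by $(U,L)$ solves
\begin{equation}\label{eq:sde}
\dd V_t=V_{t-}\,\dd U_t+\dd L_t,\qquad t\ge0.
\end{equation}
The solution is an affine function of $V_0$, whose slope is the stochastic exponential $\mathcal E(U)_t\neq0$; see Behme, Lindner, and Maller \cite{BLM}. At integer times it is therefore an instance of the recursion
\begin{equation}\label{eq:rec}
X_n=g_n(X_{n-1}),\qquad n\ge1,
\end{equation}
with i.i.d.\ random maps $g_n$. We ask when such a process forgets its past, and how fast.

Exponential ergodicity and mixing were studied by Masuda \cite{M} and Wang \cite{W} for linear $U$, and by Fasen \cite{F} and Lee \cite{L} for GOU processes. Kevei \cite{K} found drift conditions, expressed through the L\'evy triplet, for ergodicity and for subexponential and exponential rates. He follows Meyn and Tweedie \cite{MT}, and so needs one further hypothesis: compact sets must be petite. This forces the transition probabilities to have an absolutely continuous component. The standard mixing theorems for time series \cite{AP,Mo} also require such a component.

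Some regularity is needed, because Andrews \cite{A} showed that an autoregression with Bernoulli noise need not be strongly mixing. Contraction methods \cite{DF,GL,HMS} work without regularity, but they control only Lipschitz or H\"older observables. They give neither total variation bounds nor strong mixing.

We prove that it is enough for a characteristic function to stay away from modulus one at infinity. This is Cram\'er's condition. It holds for many singular laws, among them the Cantor distribution, and it does not make the process irreducible. Our result is not confined to affine maps: it holds for nonlinear recursions in any dimension, and it requires no contraction.

Convolution with a law satisfying Cram\'er's condition damps high frequencies, but the damping factor may be arbitrarily close to 1. Meanwhile a map which shrinks volume increases the $L^2$ norm of a density. Estimates at high frequencies have been used to obtain regularity when the first effect dominates the second, for instance by Lindenstrauss and Varj\'u \cite{LV}. We need no comparison between the two effects.

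\smallskip

Section \ref{sec:main} states the results. Theorems \ref{thm:ac} and \ref{thm:gap} concern general recursions, and the second is our main result. Theorem \ref{thm:gou} applies them to GOU processes, and Theorem \ref{thm:converse} is a converse. Section \ref{sec:method} describes the method, which combines a drift inequality for densities with a compactness principle. All proofs are in Section \ref{sec:proofs}.

\section{Main results and discussion}\label{sec:main}

\subsection{Results}

Let $\G$ be the group of $C^1$ diffeomorphisms $g$ of $\R^d$ for which
\[
N(g)=2+|g(0)|+\Lip(g)+\Lip(g^{-1})<\infty.
\]
It carries the topology of locally uniform convergence of $g$ and of its derivative $\D g$. Put $J_g=|\det\D g|$. The function $N$ is submultiplicative, and
\begin{equation}\label{eq:Nbound}
|\log J_g(x)|\le d\log N(g),\qquad
\left|\log\frac{1+|g(x)|}{1+|x|}\right|\le2\log N(g).
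\end{equation}
In \eqref{eq:rec} the maps $g_n\in\G$ are independent of $X_0$. We write $G_n=g_n\circ\dots\circ g_1$, and $\mu_n$ for the law of $G_n$. The image of a measure $\lambda$ under $g$ is $g\lambda$. Absolutely continuous measures are identified with their densities, so $gf=(f/J_g)\circ g^{-1}$. The \emph{transfer operator}
\[
\T f=\E\,g_1f
\]
maps the density of $X_0$ to that of $X_1$. The total variation norm is $\|\cdot\|$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the usual Lebesgue norms.

For a stationary chain with marginal law $\pi$ put
\[
\alpha(n)=\sup_{\Lambda,\Lambda'}\big|\p\{X_0\in\Lambda,\,X_n\in\Lambda'\}-\pi(\Lambda)\pi(\Lambda')\big|,
\]
where $\Lambda,\Lambda'$ are Borel sets. By the Markov property this is Rosenblatt's coefficient between past and future. It is nonincreasing and at most $1/4$; see \cite{B}. The same definition is used in continuous time. The chain is \emph{strongly mixing} if $\alpha(n)\to0$. We call it \emph{mixing} if the difference above tends to 0 for each fixed pair $\Lambda,\Lambda'$. This weaker property holds whenever $X_n$ converges in distribution to $\pi$ from every starting point.

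A random vector $Y$ in a Euclidean space satisfies \emph{Cram\'er's condition} if
\[
\limsup_{|u|\to\infty}|\E e^{\ii\langle u,Y\rangle}|<1.
\]
We use one of the following two assumptions in place of petiteness.

\begin{itemize}
\item[(C1)] We have $g_n(x)=F_n(x)+\xi_n$, where $(F_n)$ and $(\xi_n)$ are independent i.i.d.\ sequences and $F_n\in\G$. The noise $\xi_1$ takes values in a linear subspace $W$, and satisfies Cram\'er's condition in $W$. For each $x$, no fixed proper subspace of $\R^d$ almost surely contains all the spaces $\D G_n(x)^{-1}W$, $n\ge1$.
\item[(C2)] We have $d=1$, $g_n(x)=A_nx+B_n$ and $\E\log|A_1|<0$. For each $x$ there is an $n$ such that $G_n(x)$ satisfies Cram\'er's condition.
\end{itemize}

The last requirement in (C1) is a rank condition of the kind used in \cite[Chapter 7]{MT}. It is automatic if $W=\R^d$. In (C2) the dependence between $A_n$ and $B_n$ is arbitrary.

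\begin{theorem}\label{thm:ac}
Assume (C1) or (C2), and $\E\log N(g_1)<\infty$. Then every invariant probability measure is absolutely continuous, and every mixing stationary chain is strongly mixing.
\end{theorem}

To obtain rates we add the Foster--Lyapunov condition for the function $\log(1+|x|)$: for some $m_0\ge1$,
\begin{equation}\label{eq:drift}
\limsup_{|x|\to\infty}\E\log\frac{1+|G_{m_0}(x)|}{1+|x|}<0.
\end{equation}
For $s>d$ let $\rho$ be the probability density proportional to $(1+|x|)^{-s}$. For $q>1$ let $\B_q$ be the space of functions with finite norm
\[
\|f\|_{(q)}=\Big(\int|f|^q\rho^{1-q}\,\dd x\Big)^{1/q}.
\]
It is reflexive, it contains all bounded functions with compact support, and $\|f\|_1\le\|f\|_{(q)}$. A power bounded operator is \emph{quasi-compact} if its essential spectral radius is less than 1.

\begin{theorem}\label{thm:gap}
Assume (C1) or (C2), the drift condition \eqref{eq:drift}, and $\E N(g_1)^\beta<\infty$ for some $\beta>0$. Let $s$ be large enough, and then $q>1$ close enough to 1. Then $\T$ is power bounded and quasi-compact on $\B_q$, and there are $C>0$ and $r<1$ such that the following hold.
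\begin{itemize}
\item[(i)] The number of ergodic invariant probability measures is positive and finite. Their densities belong to $\B_q$.
\item[(ii)] Every mixing stationary chain satisfies $\alpha(n)\le Cr^n$.
\item[(iii)] Suppose that $X_n$ has the same limit in distribution from every starting point, or that (C1) holds and the support of $\xi_1$ is $\R^d$. Then the invariant density $p$ is unique, and for every probability density $f\in\B_q$,
\[
\|\T^nf-p\|_{(q)}\le Cr^n\|f\|_{(q)}.
\]
\end{itemize}
\end{theorem}

We turn to \eqref{eq:sde}. Assume that
\begin{equation}\label{eq:log}
\begin{gathered}
\int_{|z|\ge1}\log|z|\,\nu_{UL}(\dd z)<\infty,\qquad
\int_{-3/2}^{-1/2}\big|\log|1+z|\big|\,\nu_U(\dd z)<\infty,\\
\E\log|\mathcal E(U)_1|<0.
\end{gathered}
\end{equation}
These are the assumptions of \cite[Theorem 1]{K} with petiteness omitted; the last one is the drift condition given there in terms of the triplet. Under \eqref{eq:log}, $V_t$ converges in distribution to a unique invariant law $\pi$ from every starting point \cite{BLM}. Our substitute for petiteness is:
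\begin{itemize}
\item[(C)] For each $x$ there is a $t>0$ such that $V_t$, started from $x$, satisfies Cram\'er's condition.
\end{itemize}

\begin{theorem}\label{thm:gou}
Assume \eqref{eq:log} and (C). Then $\pi$ is absolutely continuous and the stationary GOU process is strongly mixing. If moreover, for some $\beta>0$,
\begin{equation}\label{eq:mom}
\int_{|z|\ge1}|z|^\beta\nu_{UL}(\dd z)<\infty,\qquad
\int_{-3/2}^{-1/2}|1+z|^{-\beta}\nu_U(\dd z)<\infty,
\end{equation}
then there are $s,q>1$, $C>0$ and $r<1$ such that
\[
\alpha(t)\le Cr^t
\quad\text{and}\quad
\|\p_f\{V_t\in\cdot\}-\pi\|\le Cr^t\|f\|_{(q)}
\]
for all $t\ge0$ and every initial density $f\in\B_q$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:log}, that $\pi$ is not a point mass, and that $U$ is a compound Poisson process with a discrete jump distribution. If (C) fails, then $\alpha(t)=1/4$ for all $t$.
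\end{theorem}

No further assumption is made on $L$, or on its dependence on $U$. Thus in this class, under \eqref{eq:mom}, there is a dichotomy: either $\alpha(t)$ decays exponentially, or it keeps its largest possible value. Condition (C) decides which.

\subsection{Special cases}

Condition (C) is implied by the hypotheses of \cite[Theorem 1]{K}. Indeed, they give convergence in total variation from every point. Integrating against an initial density shows that $\pi$ is absolutely continuous. Hence $V_t$ has an absolutely continuous component for large $t$, and the Riemann--Lebesgue lemma gives (C).

The following conditions can be read off the driving process.

\begin{proposition}\label{prop:suff}
Assume \eqref{eq:log}. Each of the following implies (C).
\begin{itemize}
\item[(a)] $U$ and $L$ are independent, and $L_1$ satisfies Cram\'er's condition.
\item[(b)] $\pi$ is not a point mass, and $\nu_{UL}$ dominates a positive multiple of the law of a vector $(z_1,z_2)$ such that $yz_1+z_2$ satisfies Cram\'er's condition for all real $y$, with at most one exception.
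\end{itemize}
\end{proposition}

For an example, let $U$ be $-2/3$ times a Poisson process. Let $L$ be an independent compound Poisson process whose jumps $\xi_i$ have the Cantor distribution. Then $|\E e^{\ii u\xi_1}|=\prod_{j\ge1}|\cos(3^{-j}u)|$, which is at most $\cos(1/3)$ for $|u|\ge1$. So (a) holds and Theorem \ref{thm:gou} gives exponential rates.

Given the order of the jumps, $V_t$ is a constant plus a finite sum $\sum_i3^{-n_i}\xi_i$. This is an infinite convolution of discrete laws, and its characteristic function does not tend to 0 along the powers of 3 multiplied by the period of $|\cos|$. It is singular by the Jessen--Wintner purity law. Therefore
\[
\|\p_x\{V_t\in\cdot\}-\pi\|=2\qquad\text{for all $x$ and $t$}.
\]
So initial densities cannot be replaced by points in Theorem \ref{thm:gou}. Moreover, no interval is petite, since a minorizing measure would be singular and, after averaging over $x$, also absolutely continuous. The support of $\pi$ contains $[0,2]$, so the sufficient condition for petiteness in \cite[Proposition 6]{K} needs an additional irreducibility hypothesis.

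In the other direction, a discrete law never satisfies Cram\'er's condition. If $(U,L)$ is compound Poisson with discrete jumps and $\pi$ is not a point mass, then $\alpha\equiv1/4$ under \eqref{eq:log}. This covers the processes of Lindner and Sato \cite{LS}, including those with absolutely continuous $\pi$.

\medskip

Theorem \ref{thm:gap} applies to $X_n=F(X_{n-1})+\xi_n$ whenever $F\in\G$, $\limsup_{|x|\to\infty}|F(x)|/|x|<1$, and $\xi_1$ has a fractional moment and satisfies Cram\'er's condition in $\R^d$. The map $F$ may be chaotic. Condition (C1) also holds for the state vector of the nonlinear autoregression
\[
Y_n=f(Y_{n-1},\dots,Y_{n-d})+\xi_n,
\]
provided that $f$ is $C^1$ with bounded gradient, $\inf|\partial_df|>0$, and the scalar noise satisfies Cram\'er's condition. Here the rank condition holds because the derivative of $(Y_1,\dots,Y_d)$ with respect to $(\xi_1,\dots,\xi_d)$ is triangular with unit diagonal.

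Whenever $\alpha(n)$ decays exponentially, Ibragimov's theorem \cite{I} gives the central limit theorem for every Borel observable in $L^{2+\delta}(\pi)$, $\delta>0$.

Our constants are not effective. We obtain no rate under logarithmic moments alone, and we do not claim that (C) is necessary for general $U$.

\section{The Foster--Lyapunov method for densities}\label{sec:method}

The classical method consists of a drift inequality and a minorization. Our versions of both concern densities rather than points.

\subsection{Drift conditions}

\begin{proposition}\label{prop:drift}
Under the assumptions of Theorem \ref{thm:gap}, for $s$ large enough and then $q>1$ close enough to 1, $\T$ is bounded on $\B_q$ and there is a $C$ such that
\begin{equation}\label{eq:apriori}
\|f\|_{(q)}\le C\big(\|f\|_1+\|(f-\T f)^+\|_{(q)}\big),\qquad 0\le f\in\B_q.
\end{equation}
Consequently, for some $C>0$ and $\theta<1$,
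\begin{equation}\label{eq:LY}
\|\T^nf\|_{(q)}\le C\theta^n\|f\|_{(q)}+C\|f\|_1,\qquad f\in\B_q,\ n\ge0.
\end{equation}
\end{proposition}

The idea is that as $q\downarrow1$ the norm reduces to relative entropy with respect to $\rho$. If \eqref{eq:apriori} failed, there would be highly concentrated densities whose relative entropy does not decrease. A chain started from them would reveal no more information about $G_m$ than a stationary chain does. The next subsection rules this out.

\subsection{Tame sequences}

The formula $\U_g\psi=(\psi/\sqrt{J_g})\circ g^{-1}$ defines a unitary representation of $\G$ on $L^2(\R^d)$, and $\U_g\sqrt f=\sqrt{gf}$ for $f\ge0$. A \emph{close coupling} of $\mu_m$ is a sequence of pairs $(\Gamma_j,\Gamma_j')$ of random maps, all with law $\mu_m$, such that $\Gamma_j^{-1}\Gamma_j'$ tends to the identity in probability. As $\G$ is a Borel subset of a Polish space, $\mu_m$ is tight, and Lusin's theorem gives
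\begin{equation}\label{eq:lusin}
\Phi(\Gamma_j)-\Phi(\Gamma_j')\to0\quad\text{in probability}
\end{equation}
for every Borel map $\Phi$ from $\G$ to a separable Banach space.

A bounded sequence $(\psi_k)$ in $L^2(\R^d)$ is \emph{tame} if for every $m$ and every close coupling of $\mu_m$,
\[
\lim_{j\to\infty}\limsup_{k\to\infty}\E\|\U_{\Gamma_j}\psi_k-\U_{\Gamma_j'}\psi_k\|_2^2=0.
\]
It is \emph{tight} if the measures $|\psi_k|^2\dd x$ are tight. Constant sequences are tame by \eqref{eq:lusin}. Subsequences and sums of tame sequences are tame.

\begin{proposition}\label{prop:tame}
Under (C1) or (C2), every tame and tight sequence is relatively compact in $L^2(\R^d)$.
\end{proposition}

This is the only place where Cram\'er's condition enters the proofs of Theorems \ref{thm:ac} and \ref{thm:gap}. Its first consequence is the following.

\begin{proposition}\label{prop:inv}
Under the assumptions of Theorem \ref{thm:ac}, every invariant probability measure has a density $p$. If $0\le f_k\le p$ and $n_k\to\infty$, then $(\T^{n_k}f_k)$ is relatively compact in $L^1$. If the stationary chain is mixing, then $\|\T^{n_k}f_k-(\int f_k)p\|_1\to0$.
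\end{proposition}

Several ingredients are adapted from earlier work. Host, M\'ela, and Parreau \cite{HMP} related the nonsingular translates of a singular measure to characters close to 1, and this suggested Proposition \ref{prop:tame}. Lemma \ref{lem:CD} is a quantitative form of the proof of the Choquet--Deny theorem by exchangeability. Lemma \ref{lem:entropy} is a version of Ledrappier's entropy bound \cite{Le}. The passage from \eqref{eq:apriori} to \eqref{eq:LY} is Datko's argument \cite{D}, and the passage to quasi-compactness follows Hennion \cite{H}. Theorem \ref{thm:converse} builds almost invariant sets from almost invariant vectors through a Gaussian limit, in the spirit of Connes and Weiss \cite{CW}.

\section{Proofs}\label{sec:proofs}

We first prove Propositions \ref{prop:tame} and \ref{prop:inv}, then the drift inequality, and finally the theorems. Translation by $b$ is denoted by $\tau_b$, and the Fourier transform of functions is normalized to be unitary.

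\subsection{Tame sequences}

\begin{lemma}\label{lem:local}
Let $\kappa=\limsup_{|u|\to\infty}|\E e^{\ii\langle u,Y\rangle}|$. Let $\widetilde Y$ be a conditionally independent copy of $Y$ given a finite $\sigma$-field $\F$. Then
\[
\liminf_{|u|\to\infty}\E\big|e^{\ii\langle u,Y\rangle}-e^{\ii\langle u,\widetilde Y\rangle}\big|^2\ge1-\kappa.
\]
\end{lemma}

\begin{proof}
Write $e_u=e^{\ii\langle u,Y\rangle}$. The expectation equals $2\E|e_u-\E[e_u|\F]|^2$; let $2a^2$ be its lower limit. Choose $|u_k|\to\infty$ along which this limit is attained and $\E[e_{u_k}|\F]$ converges. This is possible because $\F$ is finite. Take $l(k)\ge k$ with $|u_{l(k)}-u_k|\to\infty$. Then
\[
2(1-\kappa)\le\liminf_k\E|e_{u_k}-e_{u_{l(k)}}|^2\le4a^2.\qedhere
\]
\end{proof}

In the next lemma $a\lambda$ is the image of $\lambda$ under multiplication by $a$.

\begin{lemma}\label{lem:CD}
Let $(a_i,c_i)$ be i.i.d., where $a_i\ne0$ is real and $c_i$ takes $M$ values. For a probability measure $\lambda$ on $\R$ put $\lambda_n=\E[a_1\cdots a_n\lambda]$. Then
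\[
\E\|a_1\lambda_{n-1}-\lambda_n\|\le\E\big\|a_1\lambda-\E[a_1\lambda|c_1]\big\|+\sqrt{M/n}.
\]
\end{lemma}

\begin{proof}
By commutativity, $a_1\lambda_{n-1}$ and $\E[a_1\lambda_{n-1}|c_1]$ arise from $a_1\lambda$ and $\E[a_1\lambda|c_1]$ by applying the same Markov kernel. Their mean distance is therefore at most the first term on the right.

Let $Z=a_1\cdots a_nY$, where $Y\sim\lambda$ is independent of the rest. Then $\E[a_1\lambda_{n-1}|c_1]$ is the conditional law of $Z$ given $c_1$. Its mean distance from $\lambda_n$ equals $\sum_c\E|\p\{c_1=c|Z\}-p_c|$, where $p_c=\p\{c_1=c\}$. By symmetry, $\p\{c_1=c|Z\}$ is the conditional expectation of $n^{-1}\#\{i\le n:c_i=c\}$ given $Z$. So the sum is at most $\sum_c\sqrt{p_c/n}\le\sqrt{M/n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
Suppose the claim fails. Pass to a subsequence, subtract its weak limit and normalize. We obtain a tame and tight sequence of unit vectors with $\psi_k\to0$ weakly.

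\smallskip
\emph{The case (C1).} Fix $n$, and put $H=F_n\circ G_{n-1}$ and $\xi=\xi_n$. Then $G_n=\tau_\xi H$, and $H$ is independent of $\xi$. Choose finite partitions of $W$ so fine that the conditionally independent copies $\xi^j$ of $\xi$ given these partitions tend to $\xi$ in probability. We take $(\xi,\xi^j)$ independent of $H$. Then $(\tau_\xi H,\tau_{\xi^j}H)$ is a close coupling. Let $\lambda_k$ be the probability measure with density $\E|\widehat{\U_H\psi_k}|^2$. Tameness and Plancherel's theorem give
\[
\lim_j\limsup_k\int\E\big|e^{\ii\langle u,\xi\rangle}-e^{\ii\langle u,\xi^j\rangle}\big|^2\lambda_k(\dd u)=0.
\]
By Lemma \ref{lem:local}, for each $j$ the integrand is at least $(1-\kappa)/2$ once the projection of $u$ on $W$ is large enough. Hence the projections of the $\lambda_k$ on $W$ are tight. For $w\in W$ and $\phi_t=H^{-1}\tau_{tw}H$, Plancherel's theorem now gives
\begin{equation}\label{eq:flow}
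\lim_{\delta\downarrow0}\limsup_k\sup_{|t|\le\delta}\E\|\U_{\phi_t}\psi_k-\psi_k\|_2^2=0.
\end{equation}

Fix $x_0$. The velocity of $\phi_t(x_0)$ at $t=0$ is $\D G_n(x_0)^{-1}w$. By the rank condition, the supports of the laws of these vectors, over all $n$ and $w$, span $\R^d$. So there are independent flows $\phi^1,\dots,\phi^d$ of this type whose velocities at $x_0$ are linearly independent with positive probability. Put
\[
\Phi_t=\phi^1_{t_1}\circ\dots\circ\phi^d_{t_d},\qquad
K_\delta=\delta^{-d}\int_{[0,\delta]^d}\U_{\Phi_t}^{-1}\,\dd t.
\]
By \eqref{eq:flow} and the triangle inequality,
\[
\lim_{\delta\downarrow0}\limsup_k\E\|K_\delta\psi_k-\psi_k\|_2=0.
\]

Restrict the $d$ underlying maps $H$ to a compact set of positive probability on which the velocities are linearly independent, and call this event $\Omega_0$. By the inverse function theorem there are a ball $O$ around $x_0$ and a $\delta_0>0$ with the following property. On $\Omega_0$, for $x\in O$, the map $t\mapsto\Phi_t(x)$ is injective on $[0,\delta_0]^d$ and its Jacobian is bounded away from 0. For $\delta\le\delta_0$ the operator $\one_OK_\delta$ then has a bounded kernel with bounded support. It is compact, so $\one_OK_\delta\psi_k\to0$ on $\Omega_0$. Therefore
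\[
\p(\Omega_0)\limsup_k\|\one_O\psi_k\|_2\le\limsup_k\E\|K_\delta\psi_k-\psi_k\|_2.
\]
Letting $\delta\downarrow0$ shows that $\one_O\psi_k\to0$. As $x_0$ was arbitrary, this contradicts tightness and $\|\psi_k\|_2=1$.

\smallskip
\emph{The case (C2).} We first find a translation to which Lemma \ref{lem:local} applies. Let $g(x)=A'x+B'$ have law $\mu_1$ and be independent of $G_n$. The maps $G_n\circ g$ and $g\circ G_n$ have law $\mu_{n+1}$ and the same slope, so they differ by a constant $Y_n$. If $A'\ne1$, and $c$ is the fixed point of $g$, then
\[
Y_n=(1-A')(G_n(c)-c).
\]
Suppose no $Y_n$ satisfies Cram\'er's condition. Then for each $n$ there are $|u_k|\to\infty$ such that $|\E[e^{\ii u_kY_n}|g]|\to1$ in mean, and along a subsequence almost surely. Since $\p\{A'\ne1\}>0$, there is a $c$ for which no $G_n(c)$ satisfies Cram\'er's condition. This contradicts (C2).

After replacing the chain by a skeleton, we may thus assume that there are maps $\gamma,\gamma'$, both with law $\mu_1$, such that $\gamma=\tau_Y\gamma'$ and $Y$ satisfies Cram\'er's condition with constant $\kappa<1$. Let $1/a$ be their common slope. Let $(\gamma_j,\gamma_j')$ be conditionally independent copies of $(\gamma,\gamma')$ given finite partitions, chosen so fine that the copies tend to $(\gamma,\gamma')$ in probability. Write $\gamma_j=\tau_{Y^j}\gamma_j'$.

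Let $\lambda^k=|\widehat\psi_k|^2\dd u$. Since $\psi_k$ is tight and tends weakly to 0, these measures escape to infinity. The corresponding measure for $\U_\gamma\psi_k$ or $\U_{\gamma'}\psi_k$ is $a\lambda^k$. Define $\lambda^k_n$ as in Lemma \ref{lem:CD}, with $a_i$ distributed as $a$.

Fix $\eps>0$. By tameness, $\limsup_k\E\|\U_\gamma\psi_k-\U_{\gamma_j}\psi_k\|_2\le\eps$ for some $j$. Take $c_1$ in Lemma \ref{lem:CD} to be the cell of the $j$th partition. For unit vectors, $\||\phi|^2-|\phi'|^2\|_1\le2\|\phi-\phi'\|_2$. By this and Jensen's inequality, the first term in the bound of the lemma has upper limit at most $2\eps$. Hence there is an $n$ with
\begin{equation}\label{eq:reiter}
\limsup_k\E\|a\lambda^k_{n-1}-\lambda^k_n\|\le3\eps.
\end{equation}

Let $\Gamma\sim\mu_{n-1}$ be independent of everything else, and put $\phi=\U_{\gamma'\Gamma}\psi_k$. For every $j$,
\[
\|\U_{\tau_Y}\phi-\U_{\tau_{Y^j}}\phi\|_2\le
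\|\U_{\gamma\Gamma}\psi_k-\U_{\gamma_j\Gamma}\psi_k\|_2
+\|\U_{\gamma_j'\Gamma}\psi_k-\U_{\gamma'\Gamma}\psi_k\|_2.
\]
Both terms on the right involve close couplings of $\mu_n$. Apply Plancherel's theorem and average over $\Gamma$. For large $j$ we get
\[
\limsup_k\E\int|e^{\ii uY}-e^{\ii uY^j}|^2\,(a\lambda^k_{n-1})(\dd u)\le\eps.
\]
The integrand is at most 4, so by \eqref{eq:reiter}
\[
\limsup_k\int\E|e^{\ii uY}-e^{\ii uY^j}|^2\,\lambda^k_n(\dd u)\le13\eps.
\]
The measures $\lambda^k_n$ escape to infinity as $k\to\infty$. Lemma \ref{lem:local} gives $1-\kappa\le13\eps$, which is false for small $\eps$.
\end{proof}

\subsection{Invariant measures}

We use the following fact twice.
\begin{equation}\label{eq:cob}
\text{If $Y$ and $Y'$ have the same law and $\E(Y-Y')^-<\infty$, then $\E(Y-Y')=0$.}
\end{equation}
To see it, truncate both variables at $\pm K$. The difference of the truncations has mean 0, and its positive and negative parts increase to those of $Y-Y'$.

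\begin{lemma}\label{lem:entropy}
If $\E\log N(g_1)<\infty$ and $\pi$ is an invariant probability measure, then $g\pi\ll\pi$ for $\mu_m$-almost every $g$ and every $m$.
\end{lemma}

\begin{proof}
Let $X\sim\pi$ and $g\sim\mu_m$ be independent, and put $X'=g(X)$. Let $Q(x)$ be the dyadic cube of a given generation which contains $x$, and set
\[
\iota=\log\frac{(g\pi)(Q(X'))}{\pi(Q(X'))}.
\]
Then $\E e^{-\iota}\le1$, so $\E\iota^-<\infty$. The set $g^{-1}Q(X')$ lies in the block $Q^*$ of $(2K+1)^d$ cubes centred at $Q(X)$, where $K=\lceil\sqrt d\,N(g)\rceil$. With $\zeta=\log[\pi(Q^*)/\pi(Q(X))]\ge0$ we have
\[
\iota\le\zeta+\log\pi(Q(X))-\log\pi(Q(X')).
\]
Summing over the cubes gives $\E[e^\zeta|g]\le(2K+1)^d$. By Jensen's inequality and \eqref{eq:cob},
\[
\E\iota\le\E\zeta\le d\,\E\log(2K+1)<\infty.
\]
The bound does not depend on the generation. As the cubes shrink, $\E\iota$ increases to the mean relative entropy of $g\pi$ with respect to $\pi$. This entropy is therefore almost surely finite.
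\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $\zeta_r$ be the centred Gaussian law with covariance $r^2I$, and put $\psi_k=\sqrt{\pi*\zeta_{1/k}}$. For $h\in\G$ and $Z\sim\zeta_1$, the law of $(h(x+rZ)-h(x))/r$ tends to $\D h(x)\zeta_1$ in total variation as $r\downarrow0$, by Scheff\'e's lemma. Compare both $\pi*\zeta_r$ and $h(\pi*\zeta_r)$ with $(h\pi)*\zeta_r$, and use $\|\sqrt f-\sqrt{f'}\|_2^2\le\|f-f'\|_1$. This gives
\[
\limsup_k\|\psi_k-\U_h\psi_k\|_2^2\le\|\pi-h\pi\|+\int\|\zeta_1-\D h(x)\zeta_1\|\,\pi(\dd x).
\]
Take $h=\Gamma_j^{-1}\Gamma_j'$ for a close coupling. The integral tends to 0 in probability. The first term equals $\|\Gamma_j\pi-\Gamma_j'\pi\|$. It tends to 0 in probability by \eqref{eq:lusin}, because by Lemma \ref{lem:entropy} the map $g\mapsto g\pi$ takes values in the separable space $L^1(\pi)$. So $(\psi_k)$ is tame, and it is clearly tight. By Proposition \ref{prop:tame}, $(\pi*\zeta_{1/k})$ is relatively compact in $L^1$. Its weak limit $\pi$ therefore has a density $p$.

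For $0\le f\le p$ put $a(f)=\int_{\{p>0\}}f^2/p\in[0,1]$. Let $R=f/p$ and $R'=\T^mf/p$, both set to 0 where $p=0$. For the stationary chain $R'(X_m)=\E[R(X_0)|X_m]$, so
\[
\E|R(X_0)-R'(X_m)|^2=a(f)-a(\T^mf).
\]
Consequently
\[
\begin{split}
\E\big\|\U_{G_m}\sqrt f-\sqrt{R'}\,\U_{G_m}\sqrt p\,\big\|_2^2
&=\E\big|\sqrt{R(X_0)}-\sqrt{R'(X_m)}\big|^2\\
&\le\big(a(f)-a(\T^mf)\big)^{1/2}.
\end{split}
\]
Suppose that $0\le v_k\le p$ and $a(v_k)-a(\T^mv_k)\to0$ for every $m$. Since $0\le R'\le1$, the last estimate and \eqref{eq:lusin} for $\Phi(g)=\U_g\sqrt p$ show that $(\sqrt{v_k})$ is tame. Hence $(v_k)$ is relatively compact in $L^1$.

For fixed $0\le v\le p$ the sequence $a(\T^nv)$ is nonincreasing. So the orbit $(\T^nv)$ is relatively compact. If the chain is mixing, the orbit converges to $(\int v)p$ weakly, and hence in norm.

Now let $f_k$ and $n_k$ be as in the statement, and put $m_k=\lfloor\sqrt{n_k/2}\rfloor$. By the pigeonhole principle there is a $j_k\le n_k/2$ with
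\[
a(\T^{j_k}f_k)-a(\T^{j_k+m_k}f_k)\le1/m_k.
\]
So every subsequence has a further subsequence along which $\T^{j_k}f_k$ converges in $L^1$ to some $v$ with $0\le v\le p$. Along it, $\|\T^{n_k}f_k-\T^{n_k-j_k}v\|_1\to0$. Both assertions follow from those for the orbit of $v$.
\end{proof}

\subsection{Drift conditions}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Write $q=1+\eps$. For a fixed $m$ define
\[
Z=-\log J_{G_m}(X_0)+\log\rho(X_0)-\log\rho(X_m),\qquad z_m(x)=\E[Z|X_0=x].
\]
By \eqref{eq:Nbound}, $z_m$ is bounded and continuous. Moreover, $\E e^{c|Z|}$ is bounded uniformly in the initial law for some $c>0$. By \eqref{eq:drift}, for all large $s>d$,
\begin{equation}\label{eq:zinf}
\limsup_{|x|\to\infty}z_{m_0}(x)<0.
\end{equation}
Fix such an $s$.

\smallskip
\emph{Step 1: the norm as an exponential moment.} Let $f\ge0$ with $\|f\|_{(q)}=1$. Then $h=f^q\rho^{-\eps}$ is a probability density, and we start the chain from $h$. The pair $(G_m,X_m)$ has density
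\[
\ell(g,y)=\frac{(gh)(y)}{\T^mh(y)}
\]
with respect to $\mu_m(\dd g)\,\T^mh(y)\dd y$. Put $\iota=\log\ell(G_m,X_m)$, so that $\E e^{-\iota}\le1$. Note that
\begin{equation}\label{eq:iota}
\iota-Z=\log\frac{h}{\rho}(X_0)-\log\frac{\T^mh}{\rho}(X_m).
\end{equation}
Since $f=h\,(\rho/h)^{\eps/q}$, we have
\[
\T^mf(y)=\T^mh(y)\,\E\big[(\rho/h)^{\eps/q}(X_0)\,\big|\,X_m=y\big].
\]
Jensen's inequality and \eqref{eq:iota} give
\begin{equation}\label{eq:pointwise}
(\T^mf)^q\rho^{-\eps}\le M\,\T^mh,\qquad M(y)=\E[e^{\eps(Z-\iota)}|X_m=y].
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
\|\T^mf\|_{(q)}^q\le\E e^{\eps(Z-\iota)}.
\end{equation}
The variable $|Z|+\iota^-$ has an exponential moment which is bounded uniformly in $h$. So $\T$ is bounded on $\B_q$, uniformly for small $\eps$.

\smallskip
\emph{Step 2: what a counterexample looks like.} Suppose that \eqref{eq:apriori} fails along a sequence $\eps=\eps_k\downarrow0$. Then there are $f=f_k\ge0$ such that, with $r=(f-\T f)^+$,
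\[
\|f\|_{(q)}=1,\qquad\|f\|_1\le\eps^2,\qquad\|r\|_{(q)}\le\eps^2.
\]
Let $h=h_k$ be the corresponding densities. They have three properties.

First, \emph{no subsequence of $(h_k)$ converges in $L^1$.} Indeed, $\int h(\rho/h)^{\eps/q}=\|f\|_1\to0$. So for each $K$ the set $\{h_k>K\rho\}$ has $h_k$-mass tending to 1, while its $\rho$-mass is at most $1/K$. Hence no subsequence is uniformly integrable with respect to $\rho$.

Second,
\begin{equation}\label{eq:asinv}
\|h_k-\T h_k\|_1\to0.
\end{equation}
To see this, put $\widetilde r=r\rho^{-\eps/q}$. From $f\le\T f+r$ and \eqref{eq:pointwise} with $m=1$ we get $h^{1/q}\le(M\T h)^{1/q}+\widetilde r$. Thus $(h-M\T h)^+\le qh^{\eps/q}\,\widetilde r$, whose integral is at most $q\eps^2$ by H\"older's inequality. Also,
\[
\int(M-1)^+\T h\le\E\big(e^{\eps(|Z|+\iota^-)}-1\big)=O(\eps).
\]
Hence $\int(h-\T h)^+\to0$. Both functions have integral 1, so \eqref{eq:asinv} follows.

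Third, for all fixed $m$ and $T>0$,
\begin{equation}\label{eq:info}
\E(\iota\wedge T)\le\int z_mh_k\,\dd x+o(1).
\end{equation}
Indeed, $f\le\T^mf+\sum_{j<m}\T^jr$, so $\|\T^mf\|_{(q)}\ge1-O(\eps^2)$. The variable $Z-(\iota\wedge T)$ has a two-sided exponential moment, bounded uniformly in $k$. By \eqref{eq:norm},
\[
1-O(\eps^2)\le\E e^{\eps(Z-(\iota\wedge T))}\le1+\eps\,\E\big(Z-(\iota\wedge T)\big)+O(\eps^2),
\]
which gives \eqref{eq:info}.

\smallskip
\emph{Step 3: comparison with an invariant measure.} Along a subsequence, $h_k$ converges vaguely to a measure $\nu$ of mass $t\in[0,1]$. The transition operator preserves the space $C_0$ of continuous functions vanishing at infinity, so $\nu$ is invariant by \eqref{eq:asinv}. By Proposition \ref{prop:inv} it has a density $p$.

Put $\ell_*(g,y)=(gp)(y)/p(y)$. If $t>0$, apply \eqref{eq:iota} with $h=p/t$, and then \eqref{eq:cob}. This gives
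\begin{equation}\label{eq:entropy}
\iint\ell_*\log\ell_*\,\dd\mu_m\,\dd\nu=\int z_m\,\dd\nu,
\end{equation}
which is trivially true for $t=0$.

Consider functions $\varphi(g,y)=\sum_i\one_{\Lambda_i}(g)\varphi_i(y)$, where $(\Lambda_i)$ is a finite Borel partition of $\G$ and the $\varphi_i$ are continuous with compact support. For a nonnegative integrable $v$ put
\[
\Xi_\varphi(v)=\int\E\,\varphi(G_m,G_m(x))\,v(x)\,\dd x
-\iint(e^{\varphi(g,y)}-1)\,\mu_m(\dd g)\,\T^mv(y)\,\dd y.
\]
This is the integral of a function in $C_0$ against $v$, so $\Xi_\varphi(h_k)\to\Xi_\varphi(p)$. Further,
\[
\Xi_\varphi(p)=\iint(\ell_*\varphi-e^\varphi+1)\,\dd\mu_m\,\dd\nu.
\]
Fix $\delta>0$. Truncate $\log\ell_*$ from above and below, and approximate the truncation boundedly in measure by functions of the above form. By \eqref{eq:entropy} we find a $\varphi$ with
\begin{equation}\label{eq:DV}
\Xi_\varphi(p)\ge\int z_m\,\dd\nu-\delta.
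\end{equation}
This is the Donsker--Varadhan variational formula.

Put $T=2+\sup|\varphi|$. For all $\ell\ge0$,
\[
(\sqrt\ell-e^{\varphi/2})^2\le\ell\big((\log\ell\wedge T)-\varphi\big)-\ell+e^\varphi.
\]
For $\ell\le e^T$ this follows from $\log x\ge2(1-x^{-1/2})$ with $x=\ell e^{-\varphi}$. For $\ell>e^T$ the right side is at least $\ell+e^\varphi$. Insert $\ell=\ell(g,y)$ and integrate against $\mu_m(\dd g)\T^mh_k(y)\dd y$. We obtain
\[
\Delta_k:=\E\big\|\U_{G_m}\sqrt{h_k}-e^{\varphi(G_m,\cdot)/2}\sqrt{\T^mh_k}\,\big\|_2^2
\le\E(\iota\wedge T)-\Xi_\varphi(h_k).
\]
By \eqref{eq:info} and \eqref{eq:DV},
\[
0\le\limsup_k\Delta_k\le(1-t)\limsup_{|x|\to\infty}z_m(x)+\delta.
\]

Take $m=m_0$ and let $\delta\downarrow0$. Then \eqref{eq:zinf} forces $t=1$, so $(h_k)$ is tight. It follows that for every $m$ and $\delta$ there is a $\varphi$ with $\limsup_k\Delta_k\le\delta$. The map $g\mapsto\varphi(g,\cdot)$ takes finitely many values. By \eqref{eq:lusin}, its values at the two members of a close coupling agree with probability tending to 1. Hence $(\sqrt{h_k})$ is tame.

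By Proposition \ref{prop:tame}, $(h_k)$ is relatively compact in $L^1$. This contradicts Step 2, and proves \eqref{eq:apriori}.

\smallskip
\emph{Step 4: iteration.} Let $0\le v\in\B_q$ and $f=\sum_{j=0}^n\T^jv$. Then $f-\T f\le v$, so
\begin{equation}\label{eq:datko}
\|f\|_{(q)}\le C\big(\|v\|_{(q)}+(n+1)\|v\|_1\big).
\end{equation}
The summands are nonnegative, so $\sum_j\|\T^jv\|_{(q)}^q\le\|f\|_{(q)}^q$. Thus some $j\le n$ satisfies $\|\T^jv\|_{(q)}\le(n+1)^{-1/q}\|f\|_{(q)}$. Apply \eqref{eq:datko} once more, with $\T^jv$ in place of $v$, and keep only the summand $\T^nv$. This gives
\[
\|\T^nv\|_{(q)}\le C^2(n+1)^{-1/q}\|v\|_{(q)}+C_n\|v\|_1.
\]
The inequality extends to complex $v$ since $|\T v|\le\T|v|$. Choose $n$ so that the first coefficient is at most $1/2$, and iterate. This proves \eqref{eq:LY}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
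Taking $f=\one_\Lambda p$ shows that
\[
\alpha(n)\le\sup_{0\le f\le p}\Big\|\T^nf-\Big(\int f\Big)p\Big\|_1.
\]
Both assertions now follow from Proposition \ref{prop:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By \eqref{eq:LY}, $\T$ is power bounded. By the mean ergodic theorem in the reflexive space $\B_q$, the Ces\`aro means of $\T^n\rho$ converge to an invariant probability density $p_0$. Functions vanishing on $\{p_0=0\}$ keep this property under $\T$. So $\int_{\{p_0=0\}}\T^n\rho$ is nonincreasing, and it tends to 0 because its Ces\`aro means do. Hence $\int(\T^n\rho-Kp_0)^+$ is arbitrarily small for suitable $n$ and $K$.

Let $\mathcal S$ be the unit ball of $\B_q$ and let $\delta>0$. Every $f\in\mathcal S$ is within $H^{1-q}$ in $L^1$ of a function whose modulus is at most $H\rho$. Thus there are $n$ and $K$ such that every element of $\T^n\mathcal S$ is within $\delta$ in $L^1$ of the set $\mathcal K=\{f:|f|\le Kp_0\}$.

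For some $j$, finitely many $L^1$ balls of radius $\delta$ cover $\T^j\mathcal K$. Otherwise we could choose successively $v_j\in\T^j\mathcal K$ at mutual distances at least $\delta$. After splitting into four nonnegative parts, this would contradict Proposition \ref{prop:inv}.

So $\T^{n+j}\mathcal S$ is a finite union of sets of $L^1$ diameter at most $4\delta$. Their diameters in $\B_q$ are bounded independently of $n$, $j$ and $\delta$. By \eqref{eq:LY}, for small $\delta$ and large $l$ their images under $\T^l$ have diameter less than $1/2$ in $\B_q$.

Nussbaum's formula \cite{N} states that the essential spectral radius is $\lim\chi_n^{1/n}$, where $\chi_n$ is the infimum of the radii for which finitely many balls cover $\T^n\mathcal S$. The sequence $\chi_n$ is submultiplicative, and we have found a term at most $1/2$. Hence $\T$ is quasi-compact. As it is also power bounded,
\[
\T^n=\sum_i\lambda_i^nP_i+R^n,\qquad n\ge1,
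\]
where the sum is finite, the $\lambda_i$ are distinct eigenvalues of modulus 1, the $P_i$ are the corresponding projections of finite rank, and $R^n$ has norm at most $Cr^n$ for some $r<1$.

For (i), let $p$ be any invariant probability density. Approximate it in $L^1$ by a probability density $f\in\B_q$. Then $\T^nf$ stays close to $p$ in $L^1$, and $\limsup_n\|\T^nf\|_{(q)}\le C$ by \eqref{eq:LY}. Fatou's lemma gives $\|p\|_{(q)}\le C$. Distinct ergodic measures are mutually singular and the fixed space of $\T$ has finite dimension, so there are finitely many. An extreme point of the nonempty compact convex set of invariant densities is ergodic.

Next, suppose that $f\in\B_q$ and that $\T^nf\to0$ when tested against bounded continuous functions. Averaging $\lambda_i^{-n}\T^nf$ shows that $P_if=0$ for every $i$. Therefore $\|\T^nf\|_{(q)}\le Cr^n\|f\|_{(q)}$. Applied to $(\one_\Lambda-\pi(\Lambda))p$ this gives (ii). Applied to $f-p$ it gives (iii) in the first case.

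In the second case, let $\T f=\lambda f$ with $|\lambda|=1$ and $f\neq0$. Then $|f|\le\T|f|$, and equality holds because the integrals agree. Let $\sigma=f/|f|$, with $\sigma=0$ where $f=0$. Equality in the triangle inequality means that $gf=\lambda\sigma\cdot g|f|$ for $\mu_1$-almost every $g$. Write $g=\tau_bF$ and fix a typical $F$. Translations are continuous in $L^1$ and $\xi_1$ has full support, so the identity holds for all $b$.

By Fubini's theorem, $\sigma$ is then almost everywhere a nonzero constant. In particular $\int f\ne0$. Since $\T$ preserves integrals, $\lambda=1$. No eigenfunction has integral 0, so the eigenspace has dimension one. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gou}]
Let $g_n(x)=A_nx+B_n$ be the map taking $V_{n-1}$ to $V_n$. The process $\log|\mathcal E(U)_t|$ is a L\'evy process with jumps $\log|1+\Delta U_t|$. By the moment criterion for L\'evy processes \cite[Theorem 25.3]{S}, \eqref{eq:log} gives $\E|\log|A_1||<\infty$, and \eqref{eq:mom} gives $\E|A_1|^{-\beta}<\infty$. We may assume $\beta\le1$.

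Let $M(g)\ge1$ be the norm of the matrix
$\left(\begin{smallmatrix}A&B\\0&1\end{smallmatrix}\right)$
of $g(x)=Ax+B$. It is submultiplicative. Between the jumps of $(U,L)$ of size greater than 1, equation \eqref{eq:sde} is driven by a L\'evy process with bounded jumps. For that equation Gronwall's lemma bounds the mean of $M$ uniformly over time intervals of length at most 1. Conditionally on the large jumps $z^1,\dots,z^K$ in $[0,1]$ and their times, the mean of $M(g_1)$ is therefore at most $C^{K+1}\prod_i|z^i|$.

Since $K$ is Poisson, Jensen's inequality gives $\E\log M(g_1)<\infty$ under \eqref{eq:log}, and $\E M(g_1)^\beta<\infty$ under \eqref{eq:mom}. The same bounds hold for $N(g_1)\le4M(g_1)+|A_1|^{-1}$. By dominated convergence, the left side of \eqref{eq:drift} with $m_0=1$ equals $\E\log|A_1|<0$.

For $t'>t$ we have $V_{t'}=A'V_t+B'$, where $(A',B')$ is independent of $V_t$ and $A'\ne0$. By Fatou's lemma, Cram\'er's condition passes from $V_t$ to $V_{t'}$. So (C) implies (C2), and Theorems \ref{thm:ac} and \ref{thm:gap} apply to the skeleton chain. Both $\alpha(t)$ and $\|\p_f\{V_t\in\cdot\}-\pi\|$ are nonincreasing, so the conclusions extend to real $t$.
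\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
In case (a) write $\E e^{\ii uL_1}=e^{-\Psi(u)}$. Then $\liminf_{|u|\to\infty}\operatorname{Re}\Psi(u)>0$, and
\[
\big|\E[e^{\ii uV_1}|U]\big|=\exp\Big\{-\int_0^1\operatorname{Re}\Psi\big(u\,\mathcal E(U)_1/\mathcal E(U)_s\big)\,\dd s\Big\}.
\]
Fatou's lemma gives (C).

In case (b), split off an independent compound Poisson part of $(U,L)$ with rate $\lambda>0$ and jumps distributed as $(z_1,z_2)$. Let $S$ be its last jump time before $t$, if there is one. Given everything except the size of this jump,
\[
V_t=A'(V_{S-}z_1+z_2)+B'
\]
with constants $A'\neq0$ and $B'$. Let $y_0$ be the possible exceptional point. By Fatou's lemma it suffices that $V_{S-}\ne y_0$ with positive probability. This probability is
\[
\int_0^t\lambda e^{-\lambda(t-s)}\p_x\{V_s\ne y_0\}\,\dd s.
\]
It is positive for large $t$, because $V_s$ converges in distribution to $\pi\ne\delta_{y_0}$.
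\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
It suffices to treat the skeleton chain. Write $G_n(x)=\Pi_nx+S_n$, and let $w_n$ be the law of $\Pi_n$, which is discrete. After a translation of the line we may assume that no $S_n$ satisfies Cram\'er's condition. Below, $k_1\ll\dots\ll k_l$ means that limits are taken successively, first in $k_l$ and last in $k_1$.

\smallskip
\emph{Step 1: weak limits of characters.} The series $X=\sum_{i\ge1}\Pi_{i-1}B_i$ has law $\pi$. For every finite stopping time $T$ of the sequence $(g_i)$, the characteristic function $\widehat\pi$ satisfies
\begin{equation}\label{eq:stop}
\big|\E[e^{\ii uX}|\F_T]\big|=|\widehat\pi(u\Pi_T)|.
\end{equation}
Since $\pi$ is not a point mass, $|\widehat\pi(v)|<1$ for $0<|v|\le v_0$, with some $v_0>0$. Let $T$ be the first time at which $|u\Pi_T|\le v_0$. The random walk $-\log|\Pi_i|$ has a finite positive mean, so its overshoots are tight by the renewal theorem. Hence, for all $|u|>v_0$, with probability at least $1/2$ the variable $|u\Pi_T|$ lies in a fixed compact subset of $(0,v_0]$. It follows that
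\[
\kappa:=\limsup_{|u|\to\infty}|\widehat\pi(u)|<1.
\]
If $|v_k|\to\infty$ and $e^{\ii v_kx}\to\chi$ weakly in $L^2(\pi)$, then \eqref{eq:stop} gives $|\E[\chi(X)|\F_i]|\le\kappa$ for every $i$. By martingale convergence, $|\chi|\le\kappa$ $\pi$-almost everywhere.

\smallskip
\emph{Step 2: resonant frequencies.} Fix $n$ and $\eps\in(0,1/2)$. Apply Lemma \ref{lem:CD} with $\lambda=\delta_1$ and $a_i=A_i$, letting $c_i$ record the value of $A_i$ when it lies in a large finite set. This gives $\E\|A_1w_j-w_{j+1}\|\to0$. By the triangle inequality we can fix $j$ with
\begin{equation}\label{eq:folner}
\E\|\Pi_nw_j-w_{j+n}\|\le\eps.
\end{equation}

Call $(u_k)$ \emph{resonant} if $|u_k|\to\infty$ and $e^{\ii u_kaS_n}\to1$ in probability for each atom $a$ of $w_j$. Conditioning on the last $j$ maps gives
\[
|\E e^{\ii uS_{n+j}}|\le\sum_aw_j(a)\,|\E e^{\ii uaS_n}|.
\]
So along some sequence $|u_k|\to\infty$, each $\E e^{\ii u_kaS_n}$ converges to a constant of modulus 1. Then $e^{\ii u_kaS_n}$ converges to that constant in probability. The differences $u_{l(k)}-u_k$, with $l(k)$ large, form a resonant sequence.

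Let $\mathcal R$ be the countable ring generated by the atoms of $w_1$. Along a subsequence of a resonant sequence, $e^{\ii u_kvx}$ has a weak limit $\chi_v$ for each nonzero $v\in\mathcal R$. Replacing $u_k$ by $u_{k_1}+\dots+u_{k_l}$ with $k_1\ll\dots\ll k_l$ preserves resonance and changes the limit to $\chi_v^l$. By Step 1, $|\chi_v^l|\le\kappa^l$. The weak topology is metrizable on bounded sets, so a diagonal argument gives a resonant sequence with
\begin{equation}\label{eq:weak0}
e^{\ii u_kvx}\to0\quad\text{weakly in $L^2(\pi)$, for all nonzero $v\in\mathcal R$}.
\end{equation}

\smallskip
\emph{Step 3: test functions.} Choose finite sets of atoms $I$ and $I'$ with $w_j(I)\ge1-\eps$ and $w_{j+n}(I')\ge1-\eps$. With $\cas=\cos+\sin$ put
\[
f_k(x)=\sum_{a\in I}\sqrt{w_j(a)}\,\cas(u_kax),\qquad
f_k'(x)=\sum_{b\in I'}\sqrt{w_{j+n}(b)}\,\cas(u_kbx).
\]
We have $\cas y\,\cas y'=\cos(y-y')+\sin(y+y')$. By \eqref{eq:weak0}, the functions $\cas(u_kax)$, for distinct nonzero $a\in\mathcal R$, are therefore asymptotically centred and orthonormal in $L^2(\pi)$.

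For the stationary chain, resonance gives $f_k(X_n)-f_k(\Pi_nX_0)\to0$ in mean square. Condition on $\Pi_n$ and use $(\sqrt y-\sqrt{y'})^2\le|y-y'|$. By \eqref{eq:folner},
\begin{equation}\label{eq:close}
\limsup_k\E|f_k(X_n)-f_k'(X_0)|^2\le\E\|\Pi_nw_j-w_{j+n}\|+2\eps\le3\eps.
\end{equation}

The functions $f_k$ are uniformly bounded, and by \eqref{eq:weak0} every power of $f_k$ converges weakly to a constant. Hence, for $k_1\ll\dots\ll k_l$, the joint moments of $f_{k_1}(X_n),\dots,f_{k_l}(X_n)$ converge to those of i.i.d.\ bounded variables with mean 0 and variance $w_j(I)$. Put
\[
Y=l^{-1/2}\sum_{i\le l}f_{k_i}(X_n),\qquad Y'=l^{-1/2}\sum_{i\le l}f'_{k_i}(X_0).
\]
The differences in \eqref{eq:close} tend weakly to 0, so the cross terms in $\E(Y-Y')^2$ vanish in the successive limits. By the central limit theorem we can thus choose $l$ and the $k_i$ so that $\E(Y-Y')^2\le4\eps$, while the law of $Y$ is as close as we wish to the centred normal law with variance $w_j(I)$.

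Let $\eps\downarrow0$. Then $\p\{Y>0\}\to1/2$, and the symmetric difference of $\{Y>0\}$ and $\{Y'>0\}$ has probability tending to 0. The first event depends on $X_n$ and the second on $X_0$. Therefore $\alpha(n)=1/4$.
\end{proof}

\end{document}
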